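\documentclass[12pt]{article}
\usepackage[a4paper,margin=0.82in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cprof}{\mathfrak C}
\newcommand{\Eprof}{\mathfrak E}
\newcommand{\Wprof}{\mathfrak W}
\newcommand{\Sch}{\mathcal S}

\title{Sharp Convex-Hull Growth of the $\gamma_2$-Functional in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We determine how much convexification can increase Talagrand's
$\gamma_2$-functional in $L^p$.  For $2\le p\le\sqrt N$, the largest
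ratio $\gamma_2(\conv T)/\gamma_2(T)$ over sets of at most $N$ points has
order $\sqrt p\,(\log N)^{1/2-1/p}$, and the largest value of
$\gamma_2(\conv T)$ over such subsets of the unit ball has order
$\sqrt p\,(\log N)^{1-1/p}$.  The exponent of the ratio is twice the one
in the counterexample of Zhang and Zhao to Talagrand's Research
Problem~2.11.3.  We obtain matching bounds with absolute constants for
all $2\le p\le\infty$ and all $N$, also in the Schatten classes.  In
every space of type $2$ the ratio is $O(\sqrt{\log N})$, and in an
infinite-dimensional Banach lattice of type $2$ its exponent is
determined by the cotype index.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Convex hulls are taken over the reals, and complex spaces are regarded as
real ones.  The unit ball of $X$ is $B_X$, the Schatten $p$-class is
$\Sch_p$, and $[N]=\{1,\ldots,N\}$.  Logarithms without a subscript are
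natural, and $1/\infty=0$.  The letters $c,C$ and the symbols
$\lesssim,\gtrsim,\asymp$ involve only absolute constants, unless a
subscript says otherwise.  A space has type $2$ with constant
$\kappa\ge1$ if
$\mathbb E\|\sum\varepsilon_ix_i\|^2\le\kappa^2\sum\|x_i\|^2$ for all
finite families $(x_i)$, where the $\varepsilon_i$ are independent
random signs.

Let $(K,d)$ be a pseudometric space.  Nested partitions
$(\mathcal A_n)_{n\ge0}$ of $K$ are admissible if $\mathcal A_0=\{K\}$
and $|\mathcal A_n|\le2^{2^n}$.  Their \emph{value} is
\[
 \sup_{x\in K}\sum_{n\ge0}2^{n/2}\diam\bigl(\mathcal A_n(x)\bigr),
\]
where $\mathcal A_n(x)$ is the cell of $x$, and $\gamma_2(K,d)$ is the
infimum of these values \cite[Section~2.7]{Talagrand2021}.

In a Hilbert space, the majorizing measure theorem implies
\begin{equation}\label{eq:hilbert}
 \gamma_2(\conv T)\lesssim\gamma_2(T)
\end{equation}
\cite[Theorem~2.11.1]{Talagrand2021}.  To measure the loss in a Banach
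space $X$, put, for $N\ge2$,
\[
 \Cprof_X(N)=\sup_{\substack{T\subset X\\2\le|T|\le N}}
 \frac{\gamma_2(\conv T)}{\gamma_2(T)},
 \qquad
 \Eprof_X(N)=\sup_{\substack{T\subseteq B_X\\2\le|T|\le N}}
 \gamma_2(\conv T).
\]
Research Problem~2.11.3 of \cite{Talagrand2021} asks whether
$\Eprof_X(N)/\sqrt{\log N}$ and $\Cprof_X(N)$ stay bounded when $X$ is
$2$-smooth.  Zhang and Zhao \cite{ZhangZhao2026}, who introduced the
profile $\Cprof_X$, answered both questions negatively: for $X=L^p$ with
$p>2$, each quantity is at least $c(\log N)^{1/4-1/(2p)}$.  In the other
direction, Maurey's empirical method \cite{Pisier1981,Carl1985} and
Dudley's entropy sum give $\Eprof_X(N)\lesssim\kappa(\log N)^{3/2}$ when
$X$ has type $2$ with constant $\kappa$.  We improve both bounds and
close the gap in $L^p$.

\begin{theorem}\label{thm:main}
Let $2\le p\le\infty$, let $N\ge2$ be an integer, and put
$\bar p=\min\{p,N\}$.  If $X$ is $\ell_p$, $L^p[0,1]$ or $\Sch_p$, then
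\[
 \Eprof_X(N)\asymp\sqrt{\log N}\;\Cprof_X(N)
 \asymp\sqrt{\bar p}\,\Bigl(\log\frac{eN}{\bar p}\Bigr)^{1-1/p}.
\]
In particular, for $N\ge p^2$,
\[
 \Cprof_X(N)\asymp\sqrt p\,(\log N)^{1/2-1/p},\qquad
 \Eprof_X(N)\asymp\sqrt p\,(\log N)^{1-1/p}.
\]
\end{theorem}

Theorem~1.1 of \cite{ZhangZhao2026} exhibits $2^{128r^2}$ unit vectors
whose convex hull has $\gamma_2\gtrsim r^{3/2-1/p}$.  For fixed finite
$p$, Theorem~\ref{thm:main} shows that the optimal order at this
cardinality is $r^{2-2/p}$.  Explicit extremal sets are given in
Section~\ref{sec:construction}.

Our second result covers every space in Talagrand's problem, because
$2$-smooth spaces have type~$2$.

\begin{theorem}\label{thm:type}
If $X$ has type $2$ with constant $\kappa$ and $N\ge\max\{2,\kappa^2\}$
is an integer, then
\[
 \Eprof_X(N)\lesssim\sqrt{\log N}\;\Cprof_X(N)
 \lesssim\kappa\log\frac{eN}{\kappa^2}.
\]
\end{theorem}

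By Theorem~\ref{thm:main}, this bound is attained by $L^p$, with
$\kappa=\sqrt p$, whenever $\max\{2,\log\log N\}\le p\le N$.

Denote by $q_X\in[2,\infty]$ the infimum of the Rademacher cotypes of
$X$.  The next statement doubles the exponent of
\cite[Corollary~1.2]{ZhangZhao2026} and shows that the new exponent is
exact for lattices of type~$2$.

\begin{corollary}\label{cor:cotype}
Every infinite-dimensional Banach space $X$ satisfies
\[
 \Cprof_X(N)\gtrsim\frac{\Eprof_X(N)}{\sqrt{\log N}}
 \gtrsim(\log N)^{1/2-1/q_X}.
\]
If $q_X=\infty$, the first two quantities have order $\sqrt{N/\log N}$.
If $X$ is a Banach lattice of type $2$, both equal
$(\log N)^{1/2-1/q_X+o(1)}$ as $N\to\infty$.
\end{corollary}

The lower bound applies the product principle of \cite{ZhangZhao2026} to
the signed branches of a binary tree, where $N$ points contribute at
about $\log N$ levels instead of $\sqrt{\log N}$.  For the upper bounds
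we chain along maximizers of entropy and cover relative-entropy balls.
The self-bounding step follows van Handel's contraction principle
\cite[Theorem~3.1]{vanHandel2018}, and \eqref{eq:hilbert} is used as an
input.  Related estimates appear in \cite{Zhang2002}, for covering
numbers under a relative-entropy constraint, and in \cite{DKM2026}, for
sums of entropy numbers over scales.

\section{The signed-branch construction}\label{sec:construction}

We use the following result of Zhang and Zhao
\cite[Proposition~2.1]{ZhangZhao2026}.  Suppose that a metric space $K$
contains a product $S_1\times\cdots\times S_r$ of finite metric spaces,
that the coordinate maps are $1$-Lipschitz, and that $S_j$ is
$\delta_j$-separated.  Then, for distinct integers $n_j\ge0$,
\begin{equation}\label{eq:product}
 \sum_{j=1}^r\frac{2^{2^{n_j}}}{|S_j|}<1
 \quad\Longrightarrow\quad
 \gamma_2(K)\ge\sum_{j=1}^r2^{n_j/2}\delta_j.
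\end{equation}

Let $r\ge1$, let $k_0\ge16$ be a power of two, and put $k_j=2^jk_0$.
Let $\varepsilon_v$, $0\le v<k_r$, be the coordinate functions on
$\Omega=\{-1,1\}^{k_r}$ with its uniform probability.  The space
$\ell_p^r(L^p(\Omega))$ is isometric to a finite-dimensional $\ell_p$.

\begin{proposition}\label{prop:lower}
For $2\le p\le\infty$, the set
\[
 T=\Bigl\{r^{-1/p}\bigl(b_j\,\varepsilon_{a\bmod k_j}\bigr)_{j=1}^r:
 0\le a<k_r,\ b\in\{-1,1\}^r\Bigr\}
\]
consists of $4^rk_0$ unit vectors of $\ell_p^r(L^p(\Omega))$, and
$\gamma_2(\conv T)\gtrsim\sqrt{\min\{p,k_0\}}\;r^{1-1/p}$.
\end{proposition}

\begin{proof}
Take arbitrary sign vectors $\eta^j\in\{-1,1\}^{k_j}$.  For each $a$
choose $b_j=\eta^j_{a\bmod k_j}$, and average over $a$.  This gives
\[
 r^{-1/p}\Bigl(\frac1{k_j}\sum_{0\le v<k_j}\eta^j_v\varepsilon_v
 \Bigr)_{j=1}^r\in\conv T.
\]
Restrict $\eta^j$ to a maximal family with mutual Hamming distances at
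least $k_j/4$, and let $S_j$ be the resulting set of $j$th coordinates.
Then $\prod_jS_j\subseteq\conv T$, and Hoeffding's inequality gives
$|S_j|\ge e^{k_j/8}$.

A sum of $s$ independent signs has $L^p$ norm at least
$c\sqrt{s\min\{p,s\}}$.  Indeed, split it into
$m=\lfloor\min\{p,s\}\rfloor$ blocks of length at least $s/(2m)$.  By
symmetry and the Paley--Zygmund inequality, all block sums exceed
$c\sqrt{s/m}$ with probability at least $c^m$, and $m\le p$.  It follows
that $S_j$ is $\delta_j$-separated with
$\delta_j=c\,r^{-1/p}\sqrt{\min\{p,k_0\}/k_j}$.

Define $n_j$ by $2^{n_j}=k_j/16$.  Then
$2^{2^{n_j}}/|S_j|\le e^{-k_j/16}\le e^{-2^j}$, so \eqref{eq:product}
applies.  Each of its $r$ terms is at least
$c\,r^{-1/p}\sqrt{\min\{p,k_0\}}$.
\end{proof}

\section{A maximum-entropy chaining principle}\label{sec:principle}

We record three standard facts.  First, if $U_n\subseteq K$ are nonempty
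and $\log|U_n|\lesssim2^n$, then
\begin{equation}\label{eq:nets}
 \gamma_2(K,d)\lesssim\diam(K)+\sup_{x\in K}\sum_{n\ge0}2^{n/2}d(x,U_n).
\end{equation}
This is \cite[Lemma~4.2]{vanHandel2018} after a shift of indices.

Second, suppose that $K\subseteq B_X$ lies in a union of $M$ subspaces
of dimension at most $b$, where $b\ge1$.  Then $K$ has
$\varepsilon$-nets of size at most $M(3/\varepsilon)^b$ for
$0<\varepsilon\le1$, and hence
\begin{equation}\label{eq:volume}
 \gamma_2(K)\lesssim\sqrt{b+\log M}.
\end{equation}

Third, given finitely many pseudometrics $d_1,d_2,\ldots$ on $K$, there
is a single admissible sequence whose value for each $d_j$ is at most
$Cj\,\gamma_2(K,d_j)$.  To obtain it, delay a nearly optimal sequence
for $d_j$ by $\lceil\log_2(2j^2)\rceil$ levels and take common
refinements.  The triangle and H\"older inequalities then give, for
$0<\vartheta<1$,
\begin{gather}
 \gamma_2(K_1+\cdots+K_m)\lesssim\sum_{j=1}^mj\,\gamma_2(K_j),
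 \label{eq:sum}\\
 d\le d_1^{1-\vartheta}d_2^\vartheta\quad\Longrightarrow\quad
 \gamma_2(K,d)\lesssim
 \gamma_2(K,d_1)^{1-\vartheta}\gamma_2(K,d_2)^\vartheta.
 \label{eq:holder}
\end{gather}

Let $\Delta_N$ be the simplex of probability vectors on $[N]$.  Write
\[
 \Ent(\mu)=-\sum_i\mu_i\log\mu_i,\qquad
 D(\mu\|\nu)=\sum_i\mu_i\log\frac{\mu_i}{\nu_i}\in[0,\infty].
\]

\begin{proposition}\label{prop:principle}
Let $K\subseteq\Delta_N$ be nonempty, compact and convex, and let $d$ be
induced by a seminorm dominated by the $\ell_1^N$ norm.  Suppose that we
are given
\begin{enumerate}
\item[(a)] an admissible sequence $(\mathcal A_n)$ on $K$ whose value for
$d$ is at most $C\gamma_2(K,d)$;
\item[(b)] continuous concave functions $\Psi_0\ge\Psi_1\ge\cdots$ on $K$
such that all the functions $G_n=\Ent+\Psi_n$ take values in one interval
of length $R$;
\item[(c)] for all $n\ge1$ and $\nu\in\Delta_N$, a partition
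$\mathcal P_{n,\nu}$ of $\Delta_N$ with
$\log|\mathcal P_{n,\nu}|\lesssim2^n$.
\end{enumerate}
Let $1\le a\le N$ and $J=\{n\ge1:a\le2^n\le N^2/a\}$.  Then there are
$\mu\in K$ and, for $n\in J$, points $\nu_n,\rho_n,\rho_n'$ in the closed
convex hull of $\mathcal A_n(\mu)$ such that $\rho_n,\rho_n'$ share a
cell of $\mathcal P_{n,\nu_n}$ and
\begin{gather}
 \sum_{n\in J}D(\rho_n\|\nu_n)\lesssim R,\qquad
 \sum_{n\in J}(\Psi_{n-1}-\Psi_n)(\nu_n)\le R,\label{eq:budget}\\
 \gamma_2(K,d)\lesssim\sqrt a+\sum_{n\in J}2^{n/2}d(\rho_n,\rho_n').
 \label{eq:principle}
\end{gather}
\end{proposition}

\begin{proof}
For $\mu\in K$ and $n\ge0$, let $K_n$ be the closed convex hull of
$\mathcal A_n(\mu)$ and let $\nu_n$ be the unique maximizer of $G_n$ on
$K_n$.  Both depend only on $n$ and the cell.  We claim that
\begin{equation}\label{eq:pythagoras}
 D(\rho\|\nu_n)\le G_n(\nu_n)-G_n(\rho)\qquad(\rho\in K_n).
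\end{equation}
This is a form of Csisz\'ar's inequality \cite{Csiszar1975}.  To verify
it, put $\omega_t=(1-t)\nu_n+t\rho$.  The identity
\[
 \Ent(\omega_t)=(1-t)\bigl(\Ent(\nu_n)+D(\nu_n\|\omega_t)\bigr)
 +t\bigl(\Ent(\rho)+D(\rho\|\omega_t)\bigr)
\]
and the concavity of $\Psi_n$ give
$G_n(\nu_n)\ge(1-t)G_n(\nu_n)+tG_n(\rho)+tD(\rho\|\omega_t)$.
Rearrange, divide by $t$, and let $t\downarrow0$.

Taking $\rho=\nu_{n+s}$ in \eqref{eq:pythagoras} and telescoping, we
obtain, for every integer $s\ge1$,
\begin{equation}\label{eq:telescope}
 \sum_{n\ge0}\Bigl(D(\nu_{n+s}\|\nu_n)
 +(\Psi_n-\Psi_{n+s})(\nu_{n+s})\Bigr)\le sR.
\end{equation}

We now choose nets.  For $n\in J$, let $U_n$ contain one point from each
nonempty set $P\cap K_n$, where $P\in\mathcal P_{n,\nu_n}$ and the pair
$(K_n,\nu_n)$ runs over the cells of $\mathcal A_n$.  If $n=0$ or
$2^n<a$, let $U_n$ be a single point.  If $2^n>N^2/a$, let $U_n$ be a
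volumetric net of $K$ with radius $\exp(-2^n/N)\le N2^{-n}$.  In all
cases $\log|U_n|\lesssim2^n$, and the levels outside $J$ contribute at
most $C\sqrt a$ to \eqref{eq:nets}.

For $n\in J$, put $\rho_n=\nu_{n+s}$ and let $\rho_n'\in U_n$ be the
chosen point of the set $P\cap K_n$ that contains $\rho_n$.  Passing to
the closed convex hull preserves diameters, so
$d(\mu,\rho_n)\le\diam\mathcal A_{n+s}(\mu)$.  By \eqref{eq:nets} and
(a),
\[
 \gamma_2(K,d)\le C\sqrt a+C2^{-s/2}\gamma_2(K,d)
 +C\max_{\mu\in K}\sum_{n\in J}2^{n/2}d(\rho_n,\rho_n').
\]
The maximum exists because the sum takes finitely many values, and $C$
does not depend on $s$.  Since $\gamma_2(K,d)<\infty$ by
\eqref{eq:volume}, a large absolute $s$ gives \eqref{eq:principle}.
Finally, \eqref{eq:budget} follows from \eqref{eq:telescope}, used with
this $s$ and with $s=1$.
\end{proof}

The partitions in (c) will come from Maurey's empirical method, with a
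change of measure in place of the usual count of samples.  Fix
$\nu\in\Delta_N$ and $I\ge1$, and put
$\mathcal B(\nu,I)=\{\mu\in\Delta_N:D(\mu\|\nu)\le I\}$.  When working
with this set we discard the indices outside the support of $\nu$.  For
$\mu\in\mathcal B(\nu,I)$, give the index $i$ the label
$l_\mu(i)=\lceil\log_+(\mu_i/\nu_i)\rceil$.  As $t\log t\ge-1/e$,
\begin{equation}\label{eq:labels}
 \sum_i\mu_il_\mu(i)\le1+I+1/e\le3I.
\end{equation}

\begin{lemma}\label{lem:sampling}
Let $X$ be the $\ell_2$-sum of finitely many spaces $X_m$ of type $2$
with constants $\kappa_m$.  Let
$\varphi=(\varphi_m):[N]\times\{0,1,\ldots\}\to X$ satisfy
\[
 \sum_i\mu_i\sum_m\kappa_m^2\|\varphi_m(i,l_\mu(i))\|^2\le v
 \qquad(\mu\in\mathcal B(\nu,I)).
\]
For every real $k>0$, the set $\mathcal B(\nu,I)$ has a partition into
at most $e^{Ck}$ cells, each of which is mapped by
$\bar\varphi(\mu)=\sum_i\mu_i\varphi(i,l_\mu(i))$ to a set of diameter
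at most $16\sqrt{vI/k}$.
\end{lemma}

\begin{proof}
If $k<I$, one cell suffices, because $\|\bar\varphi(\mu)\|\le\sqrt v$.
Otherwise let $n=\lceil k/I\rceil\le2k/I$.  Let $\mathbb P_\mu$ be the
law of $(i_j,l_j)_{j\le n}$, where the $i_j$ are independent with law
$\mu$ and $l_j=l_\mu(i_j)$.  Symmetrization and type $2$ give
\[
 \mathbb E_\mu\Bigl\|\frac1n\sum_j\varphi(i_j,l_j)-\bar\varphi(\mu)
 \Bigr\|^2\le\frac{4v}n.
\]
Let $\Gamma_\mu$ be the set of sequences in the support of
$\mathbb P_\mu$ for which this norm is at most $4\sqrt{v/n}$ and
$\sum_jl_j\le12nI$.  By \eqref{eq:labels} and Markov's inequality,
$\mathbb P_\mu(\Gamma_\mu)\ge1/2$.

Let $\mathbb Q$ be the probability that gives a sequence the mass
$\prod_j\nu_{i_j}2^{-l_j-1}$.  On $\Gamma_\mu$ we have
$\mathbb P_\mu/\mathbb Q\le2^n(2e)^{12nI}$, so
$\mathbb Q(\Gamma_\mu)\ge e^{-Ck}$.  A maximal pairwise disjoint family
of the sets $\Gamma_\mu$ therefore has at most $e^{Ck}$ members.  Assign
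each $\mu$ to a member $\Gamma_{\mu'}$ that meets $\Gamma_\mu$.  A common
sequence shows that
$\|\bar\varphi(\mu)-\bar\varphi(\mu')\|\le8\sqrt{v/n}$.
\end{proof}

Let $I_\nu(\rho)$ be the least element of $\{1,2,4,\ldots,\infty\}$ that
is at least $D(\rho\|\nu)$.  Thus $I_\nu(\rho)\le1+2D(\rho\|\nu)$.

\begin{proposition}\label{prop:type}
Under the assumptions of Theorem~\ref{thm:type},
$\Eprof_X(N)\lesssim\kappa\log(eN/\kappa^2)$.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_N\in B_X$ and
$d(\mu,\mu')=\|\sum_i(\mu_i-\mu_i')x_i\|$.  To define
$\mathcal P_{n,\nu}$, take $\{I_\nu>2^n\}$ as one cell, and subdivide
each set $\{I_\nu=I\}$ with $I\le2^n$ by Lemma~\ref{lem:sampling}, using
$\varphi(i,l)=x_i$, $v=\kappa^2$ and $k=2^n$.  Then (c) holds, and
points in a common cell satisfy
$2^{n/2}d(\rho,\rho')\lesssim\kappa\sqrt{I_\nu(\rho)}$.

Put $a=\kappa^2$ and $K=\{\mu\in\Delta_N:\max_i\mu_i\le2/a\}$.  On $K$,
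the entropy lies between $\log(a/2)$ and $\log N$.  Apply
Proposition~\ref{prop:principle} with $\Psi_n=0$ and $R=\log(2N/a)$.
Since $|J|\le1+2\log_2(N/a)$, it gives
\[
 \gamma_2(K,d)\lesssim\kappa+\kappa\sum_{n\in J}
 \bigl(1+D(\rho_n\|\nu_n)\bigr)\lesssim\kappa\log\frac{eN}a.
\]
For a general $\mu\in\Delta_N$, let $\mu^*$ be its restriction to
$\{i:\mu_i>1/a\}$, and put $z=\mu^*-\|\mu^*\|_1(1/N,\ldots,1/N)$.  Then
$\mu-z\in K$ and $\|z\|_1\le2$, and $z$ lies in one of
$\binom N{\lfloor a\rfloor}$ subspaces of dimension at most $a$.  By
\eqref{eq:volume}, the set of these $z$ has
$\gamma_2\lesssim\sqrt{a\log(eN/a)}$.  Now use \eqref{eq:sum}.
\end{proof}

\section{The bounded-matrix estimate}\label{sec:bounded}

Let $\mathcal M$ be a finite direct sum of complex matrix algebras, let
$\tau$ be a combination of their traces with positive coefficients, and
put $\|x\|_u=\tau(|x|^u)^{1/u}$.  Functions on a finite measure space are
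the commutative case.  For $2\le u<\infty$, the space
$(\mathcal M,\|\cdot\|_u)$ embeds isometrically into $\Sch_u$, so it has
type $2$ with constant $\sqrt u$ \cite{BCL1994}.  The distribution
function $\lambda(x;t)=\tau(\mathbf1_{(t,\infty)}(|x|))$ is unchanged by
taking adjoints, does not increase under multiplication by contractions,
and satisfies
\begin{equation}\label{eq:distribution}
 \lambda(x+y;s+t)\le\lambda(x;s)+\lambda(y;t)\quad(s,t\ge0),\qquad
 \lambda(x;t)\le(\|x\|_u/t)^u\quad(t>0);
\end{equation}
see \cite{FackKosaki1986}.

\begin{proposition}\label{prop:bounded}
Let $N\ge2$, and let $F_1,\ldots,F_N\in\mathcal M$ be self-adjoint, with
$\|F_i\|_2\le1$ and $\|F_i\|_\infty\le1$.  For $2\le q<\infty$,
\[
 \gamma_2\bigl(\conv\{F_1,\ldots,F_N\},\|\cdot\|_q\bigr)
 \lesssim\sqrt q\,(\log N)^{1-1/q}.
\]
\end{proposition}

Fix such a family and write $F\mu=\sum_i\mu_iF_i$.  For
$\nu\in\Delta_N$, consider the operator $Vg=\sum_i\nu_ig(i)F_i$ from real
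$L^2(\nu)$ to the self-adjoint part of $(\mathcal M,\|\cdot\|_2)$.  Let
$\sigma_1(\nu)\ge\sigma_2(\nu)\ge\cdots$ be its singular values,
continued by zeros.  For $k>0$, the quantity
\[
 \theta(\nu,k)=\max_{j\ge1}
 \frac{j\,\sigma_j(\nu)^2}{(1+|\log_2(j/k)|)^2}
\]
measures the variance carried by ranks near $k$.  The next lemma gives
uniform approximation outside an exceptional part whose size is
proportional to $\theta$.  This proportionality will make the
exceptional parts summable along a chain.

\begin{lemma}\label{lem:weak}
Let $1\le I\le b$ and $k>0$.  The set $\mathcal B(\nu,I)$ has a partition
into at most $e^{Ck}$ cells such that any $\mu,\mu'$ in one cell satisfy
\[
 \lambda\bigl(F\mu-F\mu';\,C\sqrt{Ib/k}\bigr)
 \lesssim e^{-b}\,\theta(\nu,k).
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta(\nu,k)$ and $\sigma_j=\sigma_j(\nu)$.  We may assume
$\theta>0$, since otherwise $V=0$.  Choose an orthonormal basis
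$(\phi_j)$ of $L^2(\nu)$ such that the self-adjoint elements
$f_j=V\phi_j$ are orthogonal and $\|f_j\|_2=\sigma_j$.  For a label $l$,
let $m(l)$ be the least element of $\{b,2b,4b,\ldots\}$ that is at least
$l$.  The labels are uniformly bounded on $\mathcal B(\nu,I)$.  Below,
$m$ runs over a finite initial segment of $\{b,2b,4b,\ldots\}$ that
contains every $m(l_\mu(i))$.

\emph{Step 1: a decomposition.}
Put
\[
 W_m=\{j:ke^{-8m}<j\le ke^{8m}\},\qquad A_m=\sum_{j\in W_m}f_j^2.
\]
The definition of $\theta$ gives
$\tau(A_m)=\sum_{j\in W_m}\sigma_j^2\lesssim m^3\theta$.  Let $Q_m$ be
the meet of the spectral projections
$\mathbf1_{[0,e^{-8m'}]}(A_{m'})$ over $m'\le m$.  Set $Q_{b/2}=1$ and
$P_m=Q_{m/2}-Q_m$.  The $P_m$ are mutually orthogonal projections, and
\begin{equation}\label{eq:projections}
 \|Q_mA_mQ_m\|_\infty\le e^{-8m},\qquad
 \tau(P_m)\le\tau(1-Q_m)\le\sum_{m'\le m}e^{8m'}\tau(A_{m'})
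 \lesssim e^{9m}\theta.
\end{equation}
For every $x\in\mathcal M$ we have
$Q_{m/2}xQ_{m/2}-Q_mxQ_m=P_mxQ_{m/2}+Q_mxP_m$.  Take $x=F_i$, sum over
$m\le m(l_\mu(i))$, and average with respect to $\mu$.  This yields
\begin{equation}\label{eq:decomposition}
 F\mu=\sum_m\bigl(y_{\mu,m}Q_{m/2}+Q_my_{\mu,m}^*\bigr)
 +\sum_mQ_m(Vg_{\mu,m})Q_m,
\end{equation}
where
\[
 y_{\mu,m}=\sum_{i:\,m(l_\mu(i))\ge m}\mu_iP_mF_i,\qquad
 g_{\mu,m}(i)=\frac{\mu_i}{\nu_i}\mathbf1_{\{m(l_\mu(i))=m\}}.
\]
Since $0\le g_{\mu,m}\le e^m$ and $\int g_{\mu,m}\,d\nu\le1$, we have
$\|g_{\mu,m}\|_{L^2(\nu)}\le e^{m/2}$.

\emph{Step 2: the first sum.}
For the indices with $P_m\ne0$, apply Lemma~\ref{lem:sampling} to
\[
 X_m=(\mathcal M,\|\cdot\|_{10m}),\qquad
 \varphi_m(i,l)=\mathbf1_{\{m\le m(l)\}}\,\tau(P_m)^{-1/(10m)}P_mF_i.
\]
Here $\kappa_m^2=10m$ and $\|\varphi_m(i,l)\|_{10m}\le1$.  As
$\sum_{m\le m(l)}10m\le20(b+2l)$, inequality \eqref{eq:labels} allows
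$v=140b$.  For $\mu,\mu'$ in one of the resulting cells, put
$z_m=y_{\mu,m}-y_{\mu',m}$ and
$\alpha_m=\tau(P_m)^{-1/(10m)}\|z_m\|_{10m}$.  Then
$\sum_m\alpha_m^2\lesssim Ib/k$.

Let $z_m'=z_m\mathbf1_{[0,e\alpha_m]}(|z_m|)$.  By
\eqref{eq:distribution} and \eqref{eq:projections},
\[
 \|z_m'\|_\infty\le e\alpha_m,\qquad
 \lambda(z_m-z_m';0)\le e^{-10m}\tau(P_m)\lesssim e^{-m}\theta.
\]
The elements $z_m'=P_mz_m'$ have orthogonal ranges.  Hence both
$\sum_mz_m'Q_{m/2}$ and $\sum_mz_m'Q_m$ have operator norm at most
$e(\sum_m\alpha_m^2)^{1/2}$.  Consequently,
\begin{equation}\label{eq:heavy}
 \lambda\Bigl(\sum_m(z_mQ_{m/2}+Q_mz_m^*);\,C\sqrt{Ib/k}\Bigr)
 \le2\sum_m\lambda(z_m-z_m';0)\lesssim e^{-b}\theta.
\end{equation}

\emph{Step 3: the second sum.}
Fix $m$.  We partition the ball of radius $e^{m/2}$ in $L^2(\nu)$ into at
most $\exp(Cke^{-m})$ cells so that each difference $g$ of two points in
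one cell satisfies
\begin{equation}\label{eq:light}
 \lambda\Bigl(Q_m(Vg)Q_m;\,\frac2{m\sqrt k}\Bigr)\lesssim e^{-m}\theta.
\end{equation}
Expand in the basis $(\phi_j)$ and write $g=g_-+g_0+g_+$, according as
$j\le ke^{-8m}$, $j\in W_m$, or $j>ke^{8m}$.  Put
$\delta^2=e^{-3m}\theta/k$.

For $j>ke^{8m}$ we have
$\sigma_j^2\lesssim(\theta/k)\sqrt{k/j}\le e^{-4m}\theta/k$.  Thus
$\|Vg_+\|_2\lesssim\delta$ without any partition.

For $j\le ke^{-8m}$ we have
\[
 e^m\sigma_j^2/\delta^2\le e^{4m}(k/j)\bigl(1+\log_2(k/j)\bigr)^2
 \le(k/j)^4.
\]
A volume comparison covers the ellipsoid with semiaxes $\delta(k/j)^2$,
$j\le ke^{-8m}$, by at most $\prod_j3(k/j)^2$ Euclidean balls of radius
$\delta$.  The logarithm of this product is at most
$C\sum_{j\le ke^{-8m}}\sqrt{k/j}\lesssim ke^{-4m}$.  We can therefore
arrange that $\|Vg_-\|_2\le2\delta$.

For the middle part, put $B_j=Q_mf_jQ_m$ and $S=\sum_{j\in W_m}B_j^2$,
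so that $0\le S\le Q_mA_mQ_m$.  Let $\xi_j$ be independent standard
Gaussians.  Expanding the fourth power and using
$|\tau(B_iB_jB_iB_j)|\le\tau(B_i^2B_j^2)$, we get
\[
 \mathbb E\Bigl\|\sum_{j\in W_m}\xi_jB_j\Bigr\|_4^4
 \le3\tau(S^2)\le3\|S\|_\infty\tau(S)\lesssim m^3e^{-8m}\theta.
\]
The dual Sudakov inequality \cite{PTJ1986},
\cite[(3.15)]{LedouxTalagrand1991} states that, for every seminorm and
every $k'>0$, the Euclidean unit ball is covered by at most $e^{Ck'}$
balls of radius $\mathbb E\|\xi\|/\sqrt{k'}$, where $\xi$ is a standard
Gaussian vector.  With $k'=ke^{-m}$, it lets us arrange that
$\|Q_m(Vg_0)Q_m\|_4^4\lesssim m^3e^{-4m}\theta/k^2$.

By \eqref{eq:distribution}, the left side of \eqref{eq:light} is now at
most
\[
 m^2k\,\|V(g_-+g_+)\|_2^2+m^4k^2\,\|Q_m(Vg_0)Q_m\|_4^4
 \lesssim(m^2e^{-3m}+m^7e^{-4m})\theta,
\]
which proves \eqref{eq:light}.

Finally, pull these partitions back by the maps $\mu\mapsto g_{\mu,m}$
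and refine them all with the partition of Step~2.  There are at most
$e^{Ck}$ cells.  Since $\sum_m2/m\le4$ and
$\sum_me^{-m}\lesssim e^{-b}$, the lemma follows from
\eqref{eq:decomposition}, \eqref{eq:heavy}, \eqref{eq:light} and
\eqref{eq:distribution}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
We supply the data for Proposition~\ref{prop:principle}, with
$K=\Delta_N$, $a=1$ and $d=d_q$, where
$d_u(\mu,\mu')=\|F\mu-F\mu'\|_u$.  Put $\Lambda=\log N$.

\emph{The partitions.}
Fix $\nu$ and $k=2^n$, and let $\theta=\theta(\nu,k)$.  For each power
of two $I\le k$ and each integer $t\ge0$, apply Lemma~\ref{lem:weak} with
$b=2^t(I+q)$ and with $2^{-t}k$ in place of $k$.  Subdivide
$\{I_\nu=I\}$ by the common refinement over $t$, which has at most
$e^{Ck}$ cells.  Together with the single cell $\{I_\nu>k\}$, these sets
form $\mathcal P_{n,\nu}$, and (c) holds.

Let $\rho,\rho'$ share a cell, and put $h=F\rho-F\rho'$ and
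$I=I_\nu(\rho)$.  Suppose first that $I\le k$, and set
$\beta=C\sqrt{I(I+q)/k}$.  Since $\theta(\nu,2^{-t}k)\le(1+t)^2\theta$,
we have $\lambda(h;2^t\beta)\lesssim(1+t)^2e^{-2^t(I+q)}\theta$.
Therefore
\[
 \|h\|_q^q\le\beta^{q-2}\|h\|_2^2
 +\sum_{t\ge0}(2^{t+1}\beta)^q\lambda(h;2^t\beta)
 \le\beta^{q-2}\|h\|_2^2+C\beta^qe^{-I}\theta,
\]
where we used $(2^{t+1}e^{-2^t})^q\le2^{t+1}e^{-2^t}$.  Now
$I(I+q)\le2qI^2$ and $(I+q)e^{-2I/q}\le q$, so
\begin{equation}\label{eq:strong}
 \sqrt k\,\|h\|_q\lesssim\sqrt q\,
 \Bigl[\bigl(\sqrt k\,\|h\|_2\bigr)^{2/q}I^{1-2/q}
 +\sqrt I\,\theta^{1/q}\Bigr].
\end{equation}
If $k<I<\infty$, the same bound follows from $\|h\|_\infty\le2$.

\emph{The concave functions.}
For $l\in\mathbb Z$, the variational formula for singular values gives
\[
 E_l(\nu):=\sum_{j>2^l}\sigma_j(\nu)^2
 =\min_{\dim Z\le2^l}\sum_i\nu_i\operatorname{dist}_2(F_i,Z)^2,
\]
where $Z$ ranges over real subspaces of the self-adjoint part of
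$\mathcal M$.  Thus $E_l$ is continuous and concave, has values in
$[0,1]$, and is nonincreasing in $l$.  The functions
\[
 \Psi_n=\Lambda\sum_{l\in\mathbb Z}\frac{E_{n+l}}{(1+|l|)^2}
\]
satisfy (b) with $R=4\Lambda$.  If $2^l\le j<2^{l+1}$, then
$E_{l-1}-E_l\ge j\sigma_j^2/4$ and
$1+|l-n|\le2(1+|\log_2(j/2^n)|)$.  Hence
\begin{equation}\label{eq:theta}
 \Lambda\,\theta(\nu,2^n)\le16\,(\Psi_{n-1}-\Psi_n)(\nu).
\end{equation}

\emph{The chain.}
By \eqref{eq:hilbert}, $\gamma_2(\Delta_N,d_2)\lesssim\sqrt\Lambda$.
Choose one admissible sequence whose value is at most
$C\gamma_2(\Delta_N,d_q)$ for $d_q$ and at most $C\sqrt\Lambda$ for
$d_2$.  For the points given by Proposition~\ref{prop:principle}, put
\[
 w_n=2^{n/2}d_2(\rho_n,\rho_n'),\qquad I_n=I_{\nu_n}(\rho_n),\qquad
 \theta_n=\theta(\nu_n,2^n).
\]
Both $\rho_n$ and $\rho_n'$ lie in the closed convex hull of
$\mathcal A_n(\mu)$, so $\sum_{n\in J}w_n\lesssim\sqrt\Lambda$.
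Moreover $|J|\lesssim\Lambda$, and \eqref{eq:budget} and
\eqref{eq:theta} give $\sum_{n\in J}I_n\lesssim\Lambda$ and
$\sum_{n\in J}\theta_n\lesssim1$.  By \eqref{eq:principle},
\eqref{eq:strong} and H\"older's inequality,
\begin{align*}
 \frac{\gamma_2(\Delta_N,d_q)}{\sqrt q}
 &\lesssim1+\Bigl(\sum w_n\Bigr)^{2/q}\Bigl(\sum I_n\Bigr)^{1-2/q}
 +\Bigl(\sum I_n\Bigr)^{1/2}\Bigl(\sum\theta_n\Bigr)^{1/q}|J|^{1/2-1/q}\\
 &\lesssim\Lambda^{1-1/q}.\qedhere
\end{align*}
\end{proof}

\section{Transfer and consequences}\label{sec:consequences}

Let $\Wprof_X(N)$ be the supremum of
$\gamma_2(\conv\{x_1,\ldots,x_N\})$ over all families in $X$ with
$\|x_i\|\le(\log(i+1))^{-1/2}$.  Such families have
$\gamma_2(\{x_i\})\lesssim1$, as one sees from \eqref{eq:nets} with
$U_n=\{0\}\cup\{x_i:i\le2^{2^n}\}$.  Thus $\Wprof_H(N)\lesssim1$ for a
Hilbert space $H$, by \eqref{eq:hilbert}.  All three profiles depend
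only on finite-dimensional subspaces.  If $Z$ is finitely representable
in $X$, each profile of $Z$ is therefore at most that of $X$; compare
\cite[Lemma~4.1]{ZhangZhao2026}.

\begin{lemma}\label{lem:profiles}
Put $N_j=N^{2^{1-j}}$.  Every nonzero Banach space $X$ satisfies
\[
 \frac{\Eprof_X(N)}{\sqrt{\log N}}\lesssim\Cprof_X(N)
 \lesssim\Wprof_X(N)
 \lesssim1+\sum_{j\ge1:\,N_j\ge2}\frac{j\,\Eprof_X(N_j)}{\sqrt{\log N_j}}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:volume} with $b=1$ and
$M=N$.

For the second we use Talagrand's representation of a set by its chain
increments \cite[Section~2.11]{Talagrand2021}.  Let $2\le|T|\le N$, and
take an admissible sequence on $T$ of value at most $2\gamma_2(T)$.
Choose a representative in each cell, retaining the representative of
the parent cell whenever it belongs to the cell.  Let $\pi_n(t)$
represent $\mathcal A_n(t)$, and put $t_0=\pi_0(t)$.  At most
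$|\mathcal A_n|-1$ distinct nonzero increments
$\pi_m(t)-\pi_{m-1}(t)$ occur with $m\le n$.  List them as
$y_1,y_2,\ldots$ in order of first occurrence.  The list has fewer than
$N$ terms, and $\log(i+1)\le2^n$ whenever $y_i$ occurs at level $n$.  Put
$x_i=y_i/(\|y_i\|\sqrt{\log(i+1)})$, and complete the list by zeros.
Since $\pi_n(t)=t$ for large $n$ and
\[
 \sum_{n\ge1}2^{n/2}\|\pi_n(t)-\pi_{n-1}(t)\|\le3\gamma_2(T),
\]
we have $\conv T\subseteq t_0+3\gamma_2(T)\conv\{x_1,\ldots,x_N\}$.

For the third inequality, let $(x_i)$ be any family in the definition of
$\Wprof_X(N)$.  Its convex hull lies in the sum of the segment $[0,x_1]$
and the sets $\conv(\{0\}\cup\{x_i:\sqrt{N_j}<i\le N_j\})$.  The $j$th
of these is generated by at most $N_j$ vectors of norm at most
$\sqrt{2/\log N_j}$.  Apply \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
By Lemma~\ref{lem:profiles}, it suffices to prove
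\begin{equation}\label{eq:W-type}
 \Wprof_X(N)\lesssim\frac{\kappa\log(eN/\kappa^2)}{\sqrt{\log N}}.
\end{equation}
For every $M\ge2$, \eqref{eq:volume} gives $\Eprof_X(M)\lesssim\sqrt M$.
Together with Proposition~\ref{prop:type}, this gives
$\Eprof_X(M)\lesssim\kappa\log M$.  The latter bound and
Lemma~\ref{lem:profiles} yield $\Wprof_X(N)\lesssim\kappa\sqrt{\log N}$,
which is \eqref{eq:W-type} when $\kappa^2\le N^{3/4}$.  When
$\kappa^2>N^{3/4}$, use Proposition~\ref{prop:type} for the term $j=1$.
The other terms total at most
$CN^{1/4}(\log N)^2\lesssim\kappa/\sqrt{\log N}$.
\end{proof}

We next remove the operator-norm assumption from
Proposition~\ref{prop:bounded} by a decomposition of Marcinkiewicz type.

\begin{lemma}\label{lem:large-p}
For $4\le p<\infty$ and $N\ge2$,
$\Wprof_{\Sch_p}(N)\lesssim\sqrt p\,(\log N)^{1/2-1/p}$.
\end{lemma}

\begin{proof}
Since $1/2-1/p\ge1/4$, Lemma~\ref{lem:profiles} reduces the claim to
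$\Eprof_{\Sch_p}(N)\lesssim\sqrt p\,(\log N)^{1-1/p}$ for all $N\ge2$.
Let $x_1,\ldots,x_N\in B_{\Sch_p}$.  By approximation and the real-linear
isometry
$x\mapsto2^{-1/p}\bigl(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\bigr)$,
we may assume that they are self-adjoint matrices of one finite size.
Put
\[
 F_i=\Bigl(2^{-t-1}x_i\,\mathbf1_{(2^t,2^{t+1}]}(|x_i|)\Bigr)_t,\qquad
 \tau\bigl((h_t)_t\bigr)=\sum_t2^{tp}\operatorname{Tr}h_t,
\]
where $t$ runs over the finitely many integers that give a nonzero
component.  Then $\|F_i\|_\infty\le1$ and
$\|F_i\|_2^2\le\|x_i\|_{\Sch_p}^p\le1$.

For real coefficients $c_i$, let $y=\sum_ic_ix_i$ and $h=\sum_ic_iF_i$,
so that $y=2\sum_t2^th_t$.  The numbers
$a_t=2^{tp/2}\|h_t\|_{\Sch_2}$ and $b_t=2^{t/2}\|h_t\|_{\Sch_{2p}}$
satisfy $\|a\|_{\ell_2}=\|h\|_2$ and $\|b\|_{\ell_{2p}}=\|h\|_{2p}$.
Fix $A>0$ and $j\in\mathbb Z$, and split the sum for $y$ at $t=j$.  By
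\eqref{eq:distribution} for the usual trace,
\[
 2^{jp}\lambda(y;2^{j+2}A)
 \le A^{-2}\Bigl(\sum_{t\ge j}2^{(t-j)(1-p/2)}a_t\Bigr)^2
 +A^{-2p}\Bigl(\sum_{t<j}2^{(t-j)/2}b_t\Bigr)^{2p}.
\]
The two convolution kernels have $\ell_1$ norms at most $2$ and $3$.
Young's inequality gives
\[
 \|y\|_{\Sch_p}^p\le\sum_j(2^{j+3}A)^p\lambda(y;2^{j+2}A)
 \le C^p\bigl(A^{p-2}\|h\|_2^2+A^{-p}\|h\|_{2p}^{2p}\bigr).
\]
Optimizing in $A$, we obtain
$\|y\|_{\Sch_p}\lesssim\|h\|_2^{1-\vartheta}\|h\|_{2p}^\vartheta$ with
$\vartheta=(p-2)/(p-1)$.  Now \eqref{eq:holder}, \eqref{eq:hilbert} and
Proposition~\ref{prop:bounded} with $q=2p$ show that
\[
 \gamma_2(\conv\{x_i\})
 \lesssim(\log N)^{(1-\vartheta)/2}
 \bigl(\sqrt p\,(\log N)^{1-1/(2p)}\bigr)^\vartheta
 \le\sqrt p\,(\log N)^{1-1/p}.\qedhere
\]
\end{proof}

Complex interpolation keeps the constants bounded as $p\downarrow2$.

\begin{lemma}\label{lem:interpolation}
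Let $E=[H,Y]_\vartheta$, $0<\vartheta<1$, be a finite-dimensional complex
interpolation space, where $H$ is a Hilbert space.  For $1\le u<\infty$,
$\Wprof_E(N)\lesssim\Wprof_{L^u([0,1];Y)}(N)^\vartheta$.
\end{lemma}

\begin{proof}
Given $x_i\in E$, choose bounded analytic functions $f_i$ on the strip
$0<\operatorname{Re}z<1$, continuous on its closure, with
$f_i(\vartheta)=x_i$ and with boundary norms at most $2\|x_i\|_E$.
Calder\'on's inequality \cite[Lemma~4.3.2]{BerghLofstrom1976} provides
nonatomic probability measures $\omega_0,\omega_1$ on the two boundary
lines such that every linear combination $f$ of the $f_i$ satisfies
\[
 \|f(\vartheta)\|_E\le\|f\|_{L^1(\omega_0;H)}^{1-\vartheta}
 \|f\|_{L^1(\omega_1;Y)}^\vartheta
 \le\|f\|_{L^2(\omega_0;H)}^{1-\vartheta}
 \|f\|_{L^u(\omega_1;Y)}^\vartheta.
\]
Apply \eqref{eq:holder} on $\Delta_N$, and use that $L^2(\omega_0;H)$ is
a Hilbert space.
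\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of the three spaces contains every $\ell_p^M$ isometrically and is
finitely representable in $\Sch_p$.  By Lemma~\ref{lem:profiles}, we need
only bound $\Eprof_X$ from below and $\Cprof_{\Sch_p}$ from above.

For $N<64$, a segment gives the lower bound.  For $N\ge64$, let $k_0$ be
the largest power of two not exceeding $\min\{8p,N/4\}$, and let
$r=\lfloor\log_4(N/k_0)\rfloor$.  Then $k_0\ge16$, $k_0\asymp\bar p$,
$4^rk_0\le N$, and $1\le r\asymp\log(eN/\bar p)$.
Proposition~\ref{prop:lower} gives the lower bound.

For $4\le p\le\sqrt N$, the upper bound follows from
Lemma~\ref{lem:large-p}, and for $p=2$ it is \eqref{eq:hilbert}.  Let
$2<p<4$.  For matrices of a fixed size,
$\Sch_p=[\Sch_2,\Sch_4]_\vartheta$ isometrically, where
$\vartheta/4=1/2-1/p$.  Approximation by simple functions shows that
$L^4([0,1];\Sch_4)$ is finitely representable in $\Sch_4$.
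Lemmas~\ref{lem:large-p} and~\ref{lem:interpolation} thus give
$\Wprof_{\Sch_p}(N)\lesssim(\log N)^{1/2-1/p}$.

It remains to treat $p>\sqrt N$, where $(\log eN)^{1/p}\asymp1$.  The
span of $N$ vectors in $\Sch_p$ has type $2$ with constant
$\sqrt{\bar p}$, by \cite{BCL1994} if $p\le N$ and by John's theorem if
$p>N$.  Theorem~\ref{thm:type}, applied to this span, completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cotype}]
By the Maurey--Pisier theorem \cite{MaureyPisier1976}, $\ell_{q_X}$ is
finitely representable in $X$, also when $q_X=\infty$.  The lower bounds
therefore follow from Theorem~\ref{thm:main} and
$\log N\lesssim\sqrt{\bar p}\,\log(eN/\bar p)$.  John's theorem and
Theorem~\ref{thm:type} give $\Cprof_X(N)\lesssim\sqrt{N/\log N}$ in every
space.

Now let $X$ be a lattice of type $2$.  Fix $q>q_X$ and
$1-2/q<\vartheta<1$.  Then $X$ is $2$-convex and $q$-concave, and after
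an equivalent renorming both constants equal one
\cite[Sections~1.d and~1.f]{LT1979}.  Such a lattice is order complete,
so finite sets can be approximated from finite-dimensional sublattices.
It suffices to bound $\Wprof_E(N)$ uniformly over these sublattices $E$,
which we identify with lattice norms on $\mathbb R^M$.

We use Pisier's extrapolation argument \cite{Pisier1979}.  The norm
$\|w\|_W=\||w|^{1/2}\|_E^2$ is $(q/2)$-concave, so $W^*$ is
$(1-2/q)^{-1}$-convex.  Hence
$\|z\|_Z=\||z|^\vartheta\|_{W^*}^{1/\vartheta}$ is a norm which is
$\vartheta(1-2/q)^{-1}$-convex, and this exponent exceeds one.  In terms
of Calder\'on products, $W^*=(\ell_\infty^M)^{1-\vartheta}Z^\vartheta$.
In finite dimensions these products commute with duality and, after
complexification, coincide with complex interpolation
\cite{Calderon1964}.  Thus $W=(\ell_1^M)^{1-\vartheta}(Z^*)^\vartheta$
and $E=(\ell_2^M)^{1-\vartheta}Y^\vartheta$, where
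$\|y\|_Y=\||y|^2\|_{Z^*}^{1/2}$.

The lattice $Y$ is $2$-convex and has a finite concavity exponent that
depends only on $q$ and $\vartheta$, both with constant one.  So $Y$,
and with it $L^2([0,1];Y)$, has type $2$ with a constant depending only
on $q$ and $\vartheta$ \cite[Section~1.f]{LT1979}.
Lemma~\ref{lem:interpolation} and \eqref{eq:W-type} give
$\Wprof_X(N)\lesssim_{X,q,\vartheta}(\log N)^{\vartheta/2}$.  The
exponent $\vartheta/2$ can be taken arbitrarily close to $1/2-1/q_X$.
\end{proof}

\paragraph{General spaces of type $2$.}
For an arbitrary infinite-dimensional space $X$ of type $2$, our results
give
\[
 (\log N)^{1/2-1/q_X}\lesssim\Cprof_X(N)\lesssim_X(\log N)^{1/2}.
\]
The lower exponent is the correct one for lattices and Schatten classes.
We do not know whether it is correct for every space of type $2$.

\begin{thebibliography}{99}\small

\bibitem{BCL1994}
K.~Ball, E.~A. Carlen and E.~H. Lieb, Sharp uniform convexity and
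smoothness inequalities for trace norms, \emph{Invent. Math.} 115 (1994),
463--482.

\bibitem{BerghLofstrom1976}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{Calderon1964}
A.~P. Calder\'on, Intermediate spaces and interpolation, the complex
method, \emph{Studia Math.} 24 (1964), 113--190.

\bibitem{Carl1985}
B.~Carl, Inequalities of Bernstein--Jackson-type and the degree of
compactness of operators in Banach spaces, \emph{Ann. Inst. Fourier} 35
(1985), 79--118.

\bibitem{Csiszar1975}
I.~Csisz\'ar, $I$-divergence geometry of probability distributions and
minimization problems, \emph{Ann. Probab.} 3 (1975), 146--158.

\bibitem{DKM2026}
F.~Dai, E.~Kosov and N.~Murasko, Empirical approximation of $L_p$ norms
for $p\in(2,\infty)$, arXiv:2611.08896.

\bibitem{FackKosaki1986}
T.~Fack and H.~Kosaki, Generalized $s$-numbers of $\tau$-measurable
operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

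\bibitem{LedouxTalagrand1991}
M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces},
Springer, 1991.

\bibitem{LT1979}
J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II},
Springer, 1979.

\bibitem{MaureyPisier1976}
B.~Maurey and G.~Pisier, S\'eries de variables al\'eatoires vectorielles
ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach,
\emph{Studia Math.} 58 (1976), 45--90.

\bibitem{PTJ1986}
A.~Pajor and N.~Tomczak-Jaegermann, Subspaces of small codimension of
finite-dimensional Banach spaces, \emph{Proc. Amer. Math. Soc.} 97
(1986), 637--642.

\bibitem{Pisier1979}
G.~Pisier, Some applications of the complex interpolation method to
Banach lattices, \emph{J. Analyse Math.} 35 (1979), 264--281.

\bibitem{Pisier1981}
G.~Pisier, Remarques sur un r\'esultat non publi\'e de B.~Maurey,
\emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V, \'Ecole
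Polytechnique, 1981.

\bibitem{Talagrand2021}
M.~Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes},
2nd ed., Springer, 2021.

\bibitem{vanHandel2018}
R.~van Handel, Chaining, interpolation and convexity II: the contraction
principle, \emph{Ann. Probab.} 46 (2018), 1764--1805.

\bibitem{ZhangZhao2026}
H.~W.~J. Zhang and C.~Zhao, Convex-hull instability of the
$\gamma_2$-functional in $L^p$, arXiv:2609.06614.

\bibitem{Zhang2002}
T.~Zhang, Covering number bounds of certain regularized linear function
classes, \emph{J. Mach. Learn. Res.} 2 (2002), 527--550.

\end{thebibliography}

\end{document}
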